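\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\sfA}{\mathsf{A}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sEnd}{\mathcal{E}nd\,}
\newcommand{\sExt}{\mathcal{E}xt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Mat}{Mat}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
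\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Rigid torsion sheaves on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hochenegger and Ploog characterised numerically the divisors on a smooth surface whose structure sheaf is simple and rigid. We treat rigid one-dimensional sheaves of any rank, simple or not. They have a local Smith normal form, they are determined by discrete invariants, and their supports admit a numerical description. On normal crossing configurations, the existence of a rigid sheaf with given invariants depends only on the intersection matrix if the scheme-theoretic support has multiplicities at most three. This fails for multiplicity four.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\noindent
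A coherent sheaf $F$ on a smooth surface $X$ is \emph{rigid} if $\Ext^1(F,F)=0$, and \emph{simple} if $\End(F)=\kk$. Hochenegger and Ploog \cite[Thm.~A]{HP} showed that the structure sheaf of an effective divisor is simple and rigid exactly when the divisor is rational, 1-decomposable and negatively filtered. So on a configuration of smooth rational curves, this homological property can be read off from multiplicities and intersection numbers.

Structure sheaves make up only a small part of the rigid sheaves supported on curves. Spherical twists, for instance, produce sheaves of higher rank whose supports contain cycles. In this article, we ask how much of the criterion survives for arbitrary one-dimensional sheaves.

At the generic point of each curve, a pure one-dimensional sheaf $F$ is a sum of cyclic modules. Their lengths define effective divisors $D_1\succeq\cdots\succeq D_r$, the \emph{elementary divisors} of $F$; here $D_1$ is the scheme-theoretic support. We put
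\[ D=\sum_j D_j \qquad\text{and}\qquad \Delta=\sum_j(2j-1)D_j . \]
Our starting point is the following criterion; see Theorem~\ref{thm:criterion}.

\begin{theoremalpha}
A pure one-dimensional sheaf $F$ is rigid if and only if it is locally isomorphic to $\bigoplus_j\OO_{D_j}$ and $H^1(\sEnd F)=H^1(\sEnd F\otimes K_X)=0$.

If $K_X$ is nef on the support, then $F$ is rigid if and only if
\[ D^2+K_X.\Delta=-2\dim\End(F). \]
In particular, a simple sheaf is then rigid if and only if $D^2+K_X.\Delta=-2$.
\end{theoremalpha}

The \emph{type} of a rigid sheaf consists of its elementary divisors and finitely many degrees; see Definition~\ref{def:type}. The next result combines Theorem~\ref{thm:support} and Proposition~\ref{prop:unique}.

\begin{theoremalpha}
An effective divisor is the scheme-theoretic support of a rigid sheaf if and only if its components are smooth rational curves of negative self-intersection and no two $(-1)$-curves among them meet. A rigid sheaf is determined up to isomorphism by its type.
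\end{theoremalpha}

The full extension of \cite[Thm.~A]{HP} would say that the existence of a rigid sheaf of a given type is a numerical property, that is, it does not depend on the moduli of the configuration. We find the exact bound on multiplicities up to which this holds; see Theorems~\ref{thm:invariance} and~\ref{thm:example}.

\begin{theoremalpha}
Consider simple normal crossing configurations of smooth rational curves. Whether there is a rigid sheaf of a given type depends only on the intersection matrix in each of the following cases:
\begin{enumerate}
\item all multiplicities of $D_1$ are at most three;
\item the type is that of a vector bundle on a divisor, of any rank and with any multiplicities;
\item the configuration $Z$ is a tree with $Z.C\leq0$ for all components $C$, and the type is arbitrary.
\end{enumerate}
\end{theoremalpha}

\begin{theoremalpha}
The bound three is optimal. There are rational surfaces $X(z_1,z_2)$, all containing the same weighted tree of ten rational curves, and a type for which $D_1$ has multiplicities at most four, such that a rigid sheaf of this type exists if and only if $z_1+z_2\neq1$.
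\end{theoremalpha}

Theorem~C asserts independence of moduli. Unlike the criterion for divisors, it is not a combinatorial recipe; see Remark~\ref{rem:quiver}. The sheaves in Theorem~D are not simple, and we leave open whether there is such an example with simple sheaves.

Rigid torsion sheaves have mostly been studied on special surfaces. Kuleshov \cite{Kuleshov} treats surfaces whose anticanonical system has no base components. Ishii and Uehara \cite{IU} and Kawatani \cite{Kawatani} work on resolutions of Kleinian singularities. Cao and Jiang \cite{CJ} study weak del Pezzo surfaces, and they observe that on any surface the components of the support are negative curves. Pirozhkov \cite{Pirozhkov} proves that one-dimensional components of the support of an admissible subcategory have geometric genus zero.

On a multiple of a smooth curve, our local normal form is Dr\'ezet's condition `quasi locally free', and our types correspond to his complete types \cite{Drezet}. The normal form also resembles the description of modifying modules over $cA$ singularities in \cite{IW}. In the proof of Theorem~C, we pass to the image of a morphism, as Schofield does for quivers \cite{Schofield}. The jump of dimensions behind Theorem~D is modelled on the one-parameter family of modules over the preprojective algebra of type $A_5$ which accounts for Leclerc's imaginary vector \cite{Leclerc,GS}.

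\subsubsection*{Conventions}
The ground field $\kk$ is algebraically closed, of any characteristic. The surface $X$ is smooth and quasi-projective, and divisors and sheaves have proper support; thus we may assume $X$ projective. We write $K$ for the canonical class and for the canonical bundle. Curves are integral, and a $(-n)$-curve is smooth and rational.

Unless stated otherwise, sheaves on $X$ are pure of dimension one. No rigid torsion sheaf is lost in this way: by Mukai's lemma its maximal zero-dimensional subsheaf is rigid, hence zero; see \cite[\S2.2]{Kuleshov}. We use the Riemann--Roch formula $\chi(F,G)=-c_1(F).c_1(G)$, and we write $\hom$ and $\ext^i$ for dimensions.

\section{Properties of sheaves: elementary divisors, truncations, types}

\subsection{Elementary divisors}

Let $F$ be a sheaf and $C$ a curve with local equation $t$. The stalk of $F$ at the generic point of $C$ is $\bigoplus_j\OO_{X,C}/(t^{a_j})$ for a unique partition $\lambda(C)=(a_1\geq a_2\geq\cdots)$. We set $D_j=\sum_Ca_j(C)\,C$. Then $c_1(F)=D$. Since $\sum_{i,j}\min(a_i,a_j)=\sum_j(2j-1)a_j$, we also have $c_1(\sEnd F)=\Delta$.

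We call $F$ a \emph{Smith sheaf} if it is Zariski locally isomorphic to $\bigoplus_j\OO_{D_j}$.

\begin{lemma}\label{lem:smith}
$F$ is a Smith sheaf if and only if $\sExt^1(F,F)$ has no non-zero subsheaf of finite length.
\end{lemma}

\begin{proof}
Both conditions can be checked over the completed local rings $R=\kk[[x,y]]$. Let $M$ be the completed stalk. We have $\Ext^1_R(R/f,R/g)=R/(f,g)$. This has no submodule of finite length precisely if $(f,g)$ is principal, that is, if one of $f,g$ divides the other. By Krull--Schmidt, it remains to show that $M$ is cyclic if it is indecomposable and $\Ext^1_R(M,M)$ has positive depth.

Take a minimal resolution $\varphi\colon P_1\hookrightarrow P_0$ of $M$, with $P_0$ and $P_1$ free of rank $n$. Then $\Ext^1_R(M,M)$ is the cokernel of
\[ d\colon\End(P_0)\oplus\End(P_1)\to\Hom(P_1,P_0),\qquad (a,b)\mapsto a\varphi-\varphi b . \]
This cokernel is torsion of projective dimension one, so the image of $d$ is free of rank $n^2$. Hence the algebra $\ker d$ is a direct summand of rank $n^2$, and its image $\bar E$ in $\Mat_n(\kk)\times\Mat_n(\kk)$ has dimension $n^2$.

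The kernel of the surjection $\ker d\to\End(M)$ consists of the pairs $(\varphi h,h\varphi)$. These vanish modulo the maximal ideal, so $\bar E$ is a quotient of the local ring $\End(M)$. In suitable bases, its radical therefore consists of pairs of strictly triangular matrices. Thus $n^2\leq1+n(n-1)$, and $n=1$.
\end{proof}

\begin{lemma}\label{lem:formulas}
Let $l$ be the length of the maximal zero-dimensional subsheaf of $\sExt^1(F,F)$. Then
\begin{align}
 \ext^1(F,F) &= l+h^1(\sEnd F)+h^1(\sEnd F\otimes K), \label{eq:ext}\\
 2\hom(F,F)+D^2+K.\Delta &= l+2h^1(\sEnd F). \label{eq:hom}
\end{align}
\end{lemma}

\begin{proof}
Let $\mathcal N$ be the quotient of $\sExt^1(F,F)$ by that subsheaf. As $F$ has local projective dimension one, the only cohomology sheaves of $R\sHom(F,F)$ are $\sEnd F$ and $\sExt^1(F,F)$. This complex is self-dual, and its dual has cohomology $\sExt^1(\mathcal N,\OO_X)$ in degree zero. Hence $\sEnd F\cong\sExt^1(\mathcal N,\OO_X)$, and by purity $\mathcal N\cong\sExt^1(\sEnd F,\OO_X)$. Serre duality gives
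\[ H^i(\mathcal N)\cong H^{1-i}(\sEnd F\otimes K)^* . \]
Now \eqref{eq:ext} follows from the local-to-global spectral sequence, and \eqref{eq:hom} from
\[ -D^2=\chi(F,F)=\chi(\sEnd F)-\chi(\mathcal N)-l=2\chi(\sEnd F)+K.\Delta-l. \qedhere \]
\end{proof}

\subsection{Truncations and types}

For an effective divisor $A$, let $F[A]\subseteq F$ be the subsheaf annihilated by the ideal of $A$. We call $F^A=F/F[A]$ a \emph{truncation} of $F$. If $C$ has multiplicity $a_1$ in $D_1$, then $F_C=F^{D_1-a_1C}$ is the largest pure quotient of $F$ supported on $C$.

\begin{definition}\label{def:type}
The \emph{layers} of a Smith sheaf $F$ along $C$ are the vector bundles $L_{C,a}=F_C[aC]/F_C[(a-1)C]$ on $C$, for $a\geq1$. The \emph{type} of $F$ consists of the divisors $D_j$ and the degrees of all layers.
\end{definition}

\begin{lemma}\label{lem:truncation}
Let $F$ be a Smith sheaf. Then $F^A$ is a Smith sheaf with elementary divisors $\max(D_j-A,0)$, and its type is determined by that of $F$. For any line bundle $L$, if $H^1(\sEnd F\otimes L)=0$ then $H^1(\sEnd F^A\otimes L)=0$.
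\end{lemma}

\begin{proof}
The first claim is checked on $\OO_{D_j}$. If $C$ has multiplicity $c$ in $A$, then $L_{C,a}(F^A)=L_{C,a+c}(F)$. For a torsion module $M$ over a discrete valuation ring, $\End(M)\to\End(M/M[t^c])$ is surjective, as one sees on pairs of cyclic summands. So $\sEnd F\to\sEnd F^A$ has a cokernel of finite length. On a curve, such a map is surjective on $H^1$.
\end{proof}

\section{Numerical characterisation of rigid sheaves}

\begin{theorem}\label{thm:criterion}
For a sheaf $F$, consider the following conditions:
\begin{enumerate}
\item $F$ is rigid.
\item $F$ is a Smith sheaf and $H^1(\sEnd F)=H^1(\sEnd F\otimes K)=0$.
\item $D^2+K.\Delta=-2\hom(F,F)$.
\end{enumerate}
Then $(1)\iff(2)\implies(3)$. If $K.C\geq0$ for all curves $C$ in the support, then the three conditions are equivalent.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:smith} and~\ref{lem:formulas}, (1) is equivalent to (2), and (3) says that $F$ is a Smith sheaf with $H^1(\sEnd F)=0$. Assume (3) and that $K$ is nef on $D_1$.

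Let $L$ vary in a connected family of line bundles on $D_1$. As $H^1(\sEnd F)=0$, cohomology and base change shows that the identity of $F\otimes L_0$ extends to isomorphisms $F\otimes L_0\to F\otimes L$ for $L$ near $L_0$. So the isomorphism class of $F\otimes L$ is constant in the family. Line bundles on a proper curve with equal degrees on all components are algebraically equivalent \cite[\S9.2]{BLR}. Hence $F\otimes K\cong F(H)$, where $H$ is an effective Cartier divisor on $D_1$ of degree $K.C$ on each $C$. Now $\sEnd F\otimes K\cong(\sEnd F)(H)$ contains $\sEnd F$ with finite colength, so its $H^1$ vanishes.
\end{proof}

Together with Lemma~\ref{lem:truncation} and $\chi(F,F)=-D^2$, this gives:

\begin{corollary}\label{cor:dimensions}
If $F$ is rigid, then so are all its truncations, and
\[ 2\hom(F,F)=-D^2-K.\Delta,\qquad 2\ext^2(F,F)=-D^2+K.\Delta . \]
\end{corollary}

\begin{corollary}\label{cor:extension}
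Let $S$ and $P$ be rigid sheaves whose supports have no common component, with $K$ nef on both supports. An extension $S\hookrightarrow F\twoheadrightarrow P$ with class $\eta$ is rigid if and only if composition with $\eta$ gives a surjection
\[ \End(S)\oplus\End(P)\to\Ext^1(P,S). \]
\end{corollary}

\begin{proof}
The kernel of this map has dimension $\hom(F,F)$. Both $D$ and $\Delta$ are additive here, and $\ext^1(P,S)=c_1(P).c_1(S)$. So condition (3) for $F$ reads $\hom(F,F)=\hom(S,S)+\hom(P,P)-\ext^1(P,S)$.
\end{proof}

\begin{remark}\label{rem:filtration}
Let $\LL$ be a line bundle on a sum $C_1+\cdots+C_m$ of smooth rational curves, repetitions allowed. Restriction to the partial sums filters $\LL$ by line bundles on the $C_i$, of degrees
\[ d_i=\deg(\LL|_{C_i})-C_i.(C_1+\cdots+C_{i-1}). \]
If all $d_i\geq-1$, then $H^1(\LL)=0$, and sections on any partial sum extend to the whole divisor.
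\end{remark}

\begin{example}
Suppose $r=1$. By the theorem, a rigid sheaf is a line bundle on a divisor $D$ with $H^1(\OO_D)=H^1(\OO_D(K))=0$. The classical argument of \cite{Artin} and \cite[\S3]{HP} makes this explicit: $\OO_D$ is rigid if and only if $D$ consists of smooth rational curves and admits two orderings,
\begin{itemize}
\item one with $C_i.(C_1+\cdots+C_{i-1})\leq1$ for all $i$, and
\item one with $C_i.(C_1+\cdots+C_i)<0$ for all $i$.
\end{itemize}
Indeed, these suffice by Remark~\ref{rem:filtration}. Conversely, by Corollary~\ref{cor:dimensions} every non-zero subdivisor $A$ satisfies $A.(A+K)<0$ and $A^2<0$. So all components are smooth and rational, and both orderings can be built from the end.

For the first ordering, $h^0(\OO_D)=\sum_i\bigl(1-C_i.(C_1+\cdots+C_{i-1})\bigr)$. Thus $\OO_D$ is also simple precisely if equality holds for all $i>1$, which recovers \cite[Thm.~A]{HP}.
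\end{example}

\section{Supports and uniqueness of rigid sheaves}

\begin{theorem}\label{thm:support}
An effective divisor is the scheme-theoretic support of a rigid sheaf if and only if it consists of negative smooth rational curves and its $(-1)$-curves are pairwise disjoint.
\end{theorem}

\begin{proof}
$(\Longrightarrow)$ Let $F$ be rigid and $C$ a curve in $D_1$. The rigid sheaf $F^{D_1-C}$ has $D=\rho C$ and $\Delta=\rho^2C$ for some $\rho>0$. Corollary~\ref{cor:dimensions} gives $C^2+K.C<0$ and $C^2\leq K.C$. So $C$ is smooth and rational, with $C^2\leq-1$.

For distinct $(-1)$-curves $E,E'$ in $D_1$, the sheaf $F^{D_1-E-E'}$ has $D=\rho E+\rho'E'$ and $\Delta=\rho^2E+\rho'^2E'$ with $\rho,\rho'>0$. Hence $0\leq-D^2+K.\Delta=-2\rho\rho'\,E.E'$.

$(\Longleftarrow)$ For a negative smooth rational curve $C$, each $\OO_{aC}$ is rigid. We start with the direct sum of these sheaves for the $(-1)$-curves, and attach the other curves one by one, using universal extensions as in \cite{Bongartz}.

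So let $F'$ be rigid, and let $G=\OO_{aC}$ with $C^2\leq-2$ and $C$ not in the support of $F'$. Choose a non-empty spanning set of $\Ext^1(F',G)$, and let
\[ 0\to G^n\to F\to F'\to0 \]
be the corresponding extension. Then $F$ has the required support. The map $\Hom(G^n,G)\to\Ext^1(F',G)$ is onto and $G$ is rigid, so $\Ext^1(F,G)=0$.

As $K.C\geq0$, the bundle $K|_{aC}$ has a section that is invertible at the finitely many points where $C$ meets the support of $F'$. This section identifies $\Ext^1(F',G)$ with $\Ext^1(F',G\otimes K)$. Therefore $\Hom(G^n,G\otimes K)\to\Ext^1(F',G\otimes K)$ is onto as well. Since $\Ext^1(G,G\otimes K)=0$, we get $\Ext^1(G,F)=\Ext^1(F,G\otimes K)^*=0$.

By these two vanishings, we have maps $\Ext^1(F',F)\twoheadrightarrow\Ext^1(F,F)\hookrightarrow\Ext^1(F,F')$. Their composite factors through $\Ext^1(F',F')=0$, so $F$ is rigid.
\end{proof}

\begin{lemma}\label{lem:socle}
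Let $F$ be rigid and $C$ a curve in its support. The vector bundle $F[C]$ on $C$ is determined by the type of $F$. If $C$ has multiplicity one in $D_1$, then $H^1(\sEnd F[C])=0$.
\end{lemma}

\begin{proof}
Let $S_a\subseteq F[C]$ be the subbundle generically equal to $F[C]\cap t^{a-1}F$. Both $S_a$ and $L_{C,a}\otimes\OO(-(a-1)C)$ embed into $F_C[C]$, with the same generic image. The difference of their degrees is a sum of local contributions, which can be computed on $\bigoplus_j\OO_{D_j}$. So the type determines the ranks and degrees of all $S_a$.

The map from $\sEnd F$ to the sheaf of endomorphisms of $F[C]$ preserving the $S_a$ is generically surjective. Hence the latter sheaf has no $H^1$, and the filtered bundle is an open point in the stack of filtered bundles on $\IP^1$ with these ranks and degrees. This stack is irreducible, being an iterated vector bundle stack over a product of stacks of vector bundles. So it has at most one open point.
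\end{proof}

\begin{proposition}\label{prop:unique}
Rigid sheaves of the same type are isomorphic.
\end{proposition}

\begin{proof}
Let $F$ and $G$ be such sheaves, and let $C$ be a curve in their support. By induction on $D$ we have $F^C\cong G^C$, and $F[C]\cong G[C]$ by the lemma. Thus both sheaves occur in the family of extensions over the affine space $\Ext^1(F^C,F[C])$. By rigidity, each occurs over a non-empty open subset, and these two subsets meet.
\end{proof}

\section{Types for which rigidity is numerical}

\noindent
We call a partition $(a_j)$ \emph{representation-finite} if the algebra $\End_{\kk[t]}\bigl(\bigoplus_j\kk[t]/t^{a_j}\bigr)$ has only finitely many indecomposable modules. This holds if all parts are at most three, because the Auslander algebra of $\kk[t]/t^3$ is representation-finite \cite[\S7]{DR}. It also holds if the non-zero parts differ by at most one, for then the algebra is Morita equivalent to a Nakayama algebra.

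\begin{theorem}\label{thm:invariance}
Let $Z\subset X$ and $Z'\subset X'$ be simple normal crossing divisors of smooth rational curves, with components identified so that the intersection matrices agree. Let $F$ be a rigid sheaf on $X$ with set-theoretic support $Z$. Assume one of the following:
\begin{enumerate}
\item[(a)] all partitions $\lambda(C)$ of $F$ are representation-finite;
\item[(b)] the multiple curves $C$ of $D_1$ form a forest and satisfy $Z.C\leq0$.
\end{enumerate}
Then there is a rigid sheaf of the same type on $X'$.
\end{theorem}

This contains the three cases of Theorem~C. For the proof, we turn $H^1(\sEnd F)$ and $H^1(\sEnd F\otimes K)$ into cokernels of matrices that depend on the way the curves are glued. Their vanishing is an open condition. We then show that non-vanishing persists under deformation, too.

Throughout, we fix $N\geq2$ with $D_1\preceq NZ$.

\subsection{A normal form at generic points}

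Put $O_0=\kk[t]/t^N$, graded by $\deg t=1$, and $O=\kk(z)\otimes O_0$.

\begin{lemma}\label{lem:graded}
Let $M$ and $M'$ be $O$-modules with partition $\lambda$, and let $\psi\colon\Hom_O(M,M')\to O$ be $O$-linear. Assume that $\lambda$ is representation-finite or that $t\psi=0$. Then
\[ (M,M',\psi)\cong\kk(z)\otimes(M_0,M_0',\psi_0) \]
for graded $O_0$-modules $M_0,M_0'$ and a homogeneous map $\psi_0$ of degree zero.
\end{lemma}

\begin{proof}
Let $\Lambda=\End(\bigoplus_a\kk[t]/t^a)$, a graded algebra. Here $a$ runs over the parts of $\lambda$ in the first case, and over $1,\ldots,N$ in the second.

Taking the coefficient of $t^{N-1}$ identifies $\psi$ with a $\kk(z)$-linear form on $\Hom(M,M')$. By Yoneda's lemma, this is a morphism
\[ \Hom(M,-)\to\Hom(-,M')^* \]
from a projective to an injective $\kk(z)\otimes\Lambda$-module. Let $I$ be its image.

If $t\psi=0$, then $tI=0$. The algebra $\Lambda/t\Lambda$ is given by the quiver $1\rightleftarrows2\rightleftarrows\cdots\rightleftarrows N$ with all two-cycles equal to zero. It is a string algebra in which no string can turn around. So it has no bands and is representation-finite \cite{BR}.

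In both cases, then, $I$ is a $\kk(z)$-point of a module variety of a representation-finite graded $\kk$-algebra. This variety has finitely many orbits, all defined over $\kk$. By the Noether--Deuring theorem, $I\cong\kk(z)\otimes I_0$. Every module over a representation-finite graded algebra admits a grading \cite{GG}, so we may take $I_0$ graded.

Up to isomorphism, our morphism is the composite of the projective cover and the injective hull of $I$, plus a zero map from a projective to an injective module. All these pieces are defined over $\kk$ and can be graded. Translating back, and shifting the grading of $M_0'$, gives the claim.
\end{proof}

\subsection{Gluing sheaves from multiple lines}

The components of $Z$ are negative by Theorem~\ref{thm:support}. For such a curve $C$, the scheme $W_C=NC$ depends only on $C^2$. This is Grauert's argument \cite{Grauert}. Locally, $W_C$ is $C\times\Spec O_0$. The automorphisms fixing $C$ and its conormal bundle form a sheaf of groups filtered by the bundles $T_C(-iC)$ and $\OO_C(-iC)$ with $i\geq1$, and these have no $H^1$.

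Moreover, $H^1(\OO_{W_C})=0$, so line bundles on $W_C$ are determined by their degree. We may therefore regard $W_C$, $K|_{W_C}$ and $F_C$ as living on both surfaces.

Choose an affine open $U_C\subset W_C$ containing all nodes of $Z$ and of $Z'$ on $C$. Choose coordinates $z,t$ identifying it with an open subscheme of $\mathbb A^1\times\Spec O_0$. Locally isomorphic modules over a semi-local ring are isomorphic. So after shrinking $U_C$, we can fix isomorphisms $F_C\cong\bigoplus_j\OO/(t^{a_j})$ and $K\cong\OO$ on $U_C$.

Match the nodes of $Z$ with those of $Z'$. At a node $e\in C\cap\tilde C$, let $x$ and $y$ stand for equations of $C$ and $\tilde C$, and put $\sfA=\kk[x,y]/(x^N,y^N)$. A \emph{gluing} $b$ assigns to every branch $(e,C)$ a closed embedding $\iota\colon\Spec\sfA\to U_C$ such that $\iota^*t$ generates $(x)$. For the branch $(e,\tilde C)$ we use $(y)$ instead. Different branches on one curve must have different images.

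With coordinates $\iota^*z\in\sfA$ and $\iota^*t\in x\sfA$, the gluings form an open subset $\mathcal B$ of an affine space. The schemes $NZ$ and $NZ'$ are obtained from the $W_C$ by gluings $b_0,b_1\in\mathcal B$.

Let $a_j$ and $\tilde a_j$ be the multiplicities of $C$ and $\tilde C$ in $D_j$. The following do not depend on $b$:
\[
 E_{e,C}=\iota^*F_C=\bigoplus_j\sfA/(x^{a_j}),\quad
 M_e=\bigoplus_j\sfA/(x^{a_j},y^{\tilde a_j}),\quad
 P=\bigoplus_{(e,C)}\Hom(E_{e,C},M_e).
\]
Call $\gamma\in P$ \emph{admissible} if each $\gamma_{e,C}$ is an automorphism of $E_{e,C}$ followed by the standard projection. The linear map $\End(E_{e,C})\to\Hom(E_{e,C},M_e)$ is surjective, so the admissible elements form a dense open subset.

On either surface, for $\epsilon\in\{0,1\}$ and admissible $\gamma$, we set
\[ F_\epsilon(\gamma)=\ker\Bigl(\bigoplus_CF_C\otimes K^\epsilon\to\bigoplus_eM_e\Bigr), \]
using the difference of the two maps at each node. Automorphisms of $E_{e,C}$ lift to the stalk of $F_C$. Hence near $e$, the defining sequence is a direct sum of sequences
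\[ 0\to\OO/(x^ay^{\tilde a})\to\OO/(x^a)\oplus\OO/(y^{\tilde a})\to\OO/(x^a,y^{\tilde a})\to0 . \]
So $F_0(\gamma)$ is a Smith sheaf of the same type as $F$. The same local sequences show that $F=F_0(\gamma_0)$ on $X$, for some admissible $\gamma_0$. Furthermore, $F_0(\gamma)\otimes K=F_1(\kappa\gamma)$, where $\kappa\in\mathrm{GL}(P)$ multiplies each component by a unit of $\sfA$ depending on the surface.

For $b\in\mathcal B$ and $\gamma,\delta\in P$, consider the linear map
\begin{align*}
 \Phi^\epsilon(b,\gamma,\delta)\colon\ \bigoplus_C\Hom(F_C,F_C\otimes K^\epsilon)\oplus\bigoplus_e\End(M_e)&\longrightarrow P,\\
 (\theta,\mu)&\longmapsto(\delta_{e,C}\circ\iota^*\theta_C-\mu_e\circ\gamma_{e,C}).
\end{align*}

\begin{lemma}\label{lem:cokernel}
For $b\in\{b_0,b_1\}$ and admissible $\gamma,\delta$, we have
\[ H^1(\sHom(F_0(\gamma),F_\epsilon(\delta)))\cong\coker\Phi^\epsilon(b,\gamma,\delta). \]
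\end{lemma}

\begin{proof}
The formula for $\Phi^\epsilon$ defines a map of sheaves. It is surjective, already on the summands $\sHom(F_C,F_C\otimes K^\epsilon)$. Its kernel is $\sHom(F_0(\gamma),F_\epsilon(\delta))$: a local morphism induces maps on the quotients $F_C$, hence on the cokernels $M_e$, and it is recovered from these. Finally, $H^1(\sEnd F_C\otimes K^\epsilon)=0$ by Lemma~\ref{lem:truncation}. Now take cohomology.
\end{proof}

\subsection{Deforming obstructions}

\begin{lemma}\label{lem:lift}
Assume \textup{(a)} or \textup{(b)}. Let $R=\kk[s]/(s^{n+1})$, and let $b(s)\in\mathcal B(R)$ with $b(0)=b_1$. Suppose that $\gamma,\delta$ are admissible and that $\Phi^\epsilon(b_1,\gamma,\delta)$ is not surjective. Then there are lifts $\gamma(s),\delta(s)\in P\otimes R$ such that
\[ s^n\cdot\coker\Phi^\epsilon(b(s),\gamma(s),\delta(s))\neq0 . \]
\end{lemma}

\begin{proof}
We work on $W=NZ'$, with $G=F_0(\gamma)$ and $G'=F_\epsilon(\delta)\otimes\omega_W^{-1}$. By Lemma~\ref{lem:cokernel} and Serre duality, there is a non-zero map $\psi\colon\sHom(G,G')\to\OO_W$.

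\smallskip\noindent\emph{Step 1: we may assume that Lemma~\ref{lem:graded} applies at all generic points.}
Only case (b) needs an argument. Let $Y\subseteq Z'$ be the forest of multiple curves. The bundles $\OO_Y(-Z'-iY)$ with $i\geq0$ are nef, so they are globally generated and have no $H^1$. Thus $\OO_{NY}(-Z')$ has a section which is non-zero on every component of $Y$. Its image in $\OO_{D_1-Z'}(-Z')\subset\OO_{D_1}$ is a nilpotent function $f$ with a simple zero along each multiple curve. Replacing $\psi$ by a suitable $\psi f^i$, we get $\psi\neq0$ and $\psi f=0$. Then $t\psi=0$ at every generic point.

So on a dense open $U\subset W$ without nodes, the triple $(G,G',\psi)$ is, on each component, the pullback of a graded triple along the function $t$.

\smallskip\noindent\emph{Step 2: deforming the triple.}
Glue the schemes $W_C\times\Spec R$ by $b(s)$ to a scheme $\mathcal W$. Each embedding $\iota(s)$ is $\iota(0)$ followed by an automorphism of $U_C\times\Spec R$ which preserves $(t)$ and is the identity modulo $s$. To obtain it, lift $\iota(s)^*z$ and $\iota(s)^*t$ along $\iota(0)^*$. Hence $\mathcal W$ is a Zariski locally trivial deformation of $W$, compatibly with the components.

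For each of the finitely many points $p\notin U$, choose a trivialising neighbourhood $V_p$ which contains none of the other points. Extend $(G,G',\psi)$ trivially over $U\times\Spec R$ and over each $V_p\times\Spec R$.

On $U\cap V_p$, the transition map replaces $t$ by $ut$, for a unit $u\equiv1\bmod s$. The pullbacks of a graded triple along $t$ and along $ut$ are isomorphic: rescale homogeneous generators by the appropriate powers of $u$. This isomorphism is the identity modulo $s$. All overlaps lie in $U$, so there is no cocycle condition to check. We obtain a locally trivial deformation $(\mathcal G,\mathcal G',\Psi)$ on $\mathcal W$, and $s^n\Psi\neq0$.

The $\kk$-scheme $\mathcal W$ is a proper Gorenstein curve with $\omega_{\mathcal W}|_W\cong\omega_W$. By Serre duality, $s^n$ does not annihilate $H^1(\sHom(\mathcal G,\mathcal G'\otimes\omega_{\mathcal W}))$.

\smallskip\noindent\emph{Step 3: back to matrices.}
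By local triviality, the sequences defining $F_0(\gamma)$ and $F_\epsilon(\delta)$ deform to sequences for $\mathcal G$ and $\mathcal G'\otimes\omega_{\mathcal W}$, with cokernels $M_e\otimes R$. Their middle terms consist of locally trivial deformations of the sheaves $F_C$ and $F_C\otimes K^\epsilon$ on $W_C\times\Spec R$. These deformations are trivial, because $H^1(\sEnd F_C)=0$.

So the two sheaves are given by lifts $\gamma(s)$ and $\delta(s)$. The exact sequence in the proof of Lemma~\ref{lem:cokernel} persists over $R$, being locally a base change. It identifies the cohomology group of Step~2 with $\coker\Phi^\epsilon(b(s),\gamma(s),\delta(s))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:invariance}]
Let $B$ be the intersection of $\mathcal B$ with a line through $b_0$ and $b_1$, and let $s$ be a coordinate on $B$ vanishing at $b_1$. For each $b$, the group $\prod_C\Aut(F_C)\times\prod_e\Aut(M_e)$ acts on $P$. Up to sign, $\Phi^0(b,\gamma,\gamma)$ is the differential of the orbit map. Let $\Omega\subseteq B\times P$ be the open set where it is surjective. Each fibre $\Omega_b$ is empty or the open orbit.

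Since $F$ is rigid, Lemma~\ref{lem:cokernel} shows that the points of $P$ describing $F$ and $F\otimes K^\epsilon$ lie in $\Omega_{b_0}$, and that $\Phi^\epsilon$ is surjective at this pair. The same then holds for all but finitely many $b\in B$. The rank of $\Phi^\epsilon(b,\gamma,\delta)$ depends only on the orbits of $\gamma$ and $\delta$. Hence for all but finitely many $b$, both maps $\Phi^\epsilon$ are surjective on all of $\Omega_b\times\Omega_b$.

Let $\Sigma$ be the union of those components of $(B\times P)\setminus\Omega$ which dominate $B$. For dimension reasons, $\Sigma_{b_1}\neq P$. With $\kappa$ taken for $X'$, choose an admissible $\gamma$ such that $\gamma,\kappa\gamma\notin\Sigma_{b_1}$.

Near the point $(b_1,\gamma,\kappa^\epsilon\gamma)$ of $B\times P\times P$, the coherent sheaf $\coker\Phi^\epsilon$ is now supported on $s=0$. It is therefore annihilated there by some power $s^n$. By Lemma~\ref{lem:lift}, the map $\Phi^\epsilon(b_1,\gamma,\kappa^\epsilon\gamma)$ must be surjective. Thus the Smith sheaf $F'=F_0(\gamma)$ on $X'$ satisfies $H^1(\sEnd F'\otimes K^\epsilon)=0$ for $\epsilon=0,1$. It is rigid by Theorem~\ref{thm:criterion}.
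\end{proof}

\begin{remark}
For vector bundles on divisors, the normal crossing hypothesis is automatic. Corollary~\ref{cor:dimensions} gives $A.(A+K)<0$ for all non-zero subdivisors $A$, so the support is a forest with transversal intersections.
\end{remark}

\begin{remark}\label{rem:quiver}
Let $D_1$ be reduced, $K$ nef on it, and all $F_C$ trivial. Orient the edges of the dual graph from larger to smaller rank. By the description above, a rigid sheaf exists precisely if the ranks form the dimension vector of a rigid representation of this quiver. Hence any explicit list of the types that occur would contain the corresponding list for quivers, for which Schofield \cite{Schofield} gives a recursion.
\end{remark}

\section{A type for which rigidity is not numerical}

\noindent
Let $C$ be the negative section of the Hirzebruch surface $\mathbb F_1$, with coordinate $z$. Let $E_1,E_2$ be the fibres over distinct points $z_1,z_2\in\kk\setminus\{0,1\}$. We blow up
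\begin{itemize}
\item the points $0,1,\infty$ of $C$, with exceptional curves $P_1,P_2,Q$;
\item two points of each $E_i\setminus C$, with exceptional curves $E_i'$ and $L_i$;
\item one further general point on each of $C,P_1,P_2,Q,E_1',E_2',L_1,L_2$.
\end{itemize}
Call the resulting surface $X(z_1,z_2)$. The ten named curves form a tree. We have $C^2=-5$, and the other nine are $(-2)$-curves, so $K$ is nef on the tree.

We define divisors $A'\prec A$ and line bundles $\LL$ and $\LL'=\LL^{-1}(A'-A)$ on $A'$ by this table:
\[
\begin{array}{l|rrrrr}
 & C & P_i & Q & E_i & E_i' \\ \hline
 \text{multiplicity in } A  & 4 & 2 & 4 & 2 & 1\\
 \text{multiplicity in } A' & 2 & 1 & 1 & 2 & 1\\
 \text{degree of } \LL      & 3 & 0 & -1 & -1 & 0\\
 \text{degree of } \LL'     & 2 & 0 & 5 & -1 & 0
\end{array}
\]
Put $T=\OO_A\oplus\LL$ and $S=\OO_{L_1}^{19}\oplus\OO_{L_2}^2$.

\begin{theorem}\label{thm:example}
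If $z_1+z_2\neq1$, then the general extension $S\hookrightarrow F\twoheadrightarrow T^5$ is rigid, and its type does not depend on $z_1,z_2$. If $z_1+z_2=1$, then there is no rigid sheaf of this type on $X(z_1,z_2)$.
\end{theorem}

The scheme-theoretic support of $F$ is $A+L_1+L_2$, so this gives Theorem~D. We need three lemmas.

\begin{lemma}\label{lem:T}
The sheaf $T$ is rigid for all $z_1,z_2$.
\end{lemma}

\begin{proof}
It is a Smith sheaf with $\sEnd T=\OO_A\oplus\OO_{A'}\oplus\LL\oplus\LL'$. We apply Remark~\ref{rem:filtration}. For $\OO_A$, start with the reduced tree $Z_0=A_{\mathrm{red}}$ and add the curves
\[ C,E_1,E_2,P_1,P_2,Q,C,C,Q,Q, \]
which have $d_i=0,-1,-1,0,0,0,0,5,0,2$. After three steps we are at $A'$.

For $\LL$, use the order
\[ E_1,E_2,Q,C,P_1,P_2,E_1',E_2',E_1,E_2,C . \]
The two occurrences of $C$ have $d_i=0$ and $d_i=1$, and all other $d_i$ equal $-1$.

For $\LL'$, exchange $Q$ with the first $C$. Then $d_i=0$ for both occurrences of $C$, and $d_i=4$ for $Q$, and $d_i=-1$ otherwise.

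So $H^1(\sEnd T)=0$, and $T$ is rigid by \eqref{eq:hom} and Theorem~\ref{thm:criterion}.
\end{proof}

Let $\Lambda=\End(T)$. The scheme $\xi_i=L_i\cap2E_i$ is isomorphic to $\Spec\kk[\varepsilon]/\varepsilon^2$. The restriction $N_i=T|_{\xi_i}$ is a four-dimensional left $\Lambda$-module. By Serre duality, $\Ext^1(T,\OO_{L_i})\cong N_i^*$ as right $\Lambda$-modules.

\begin{lemma}\label{lem:jump}
The modules $N_i$ and $N_i^*$ are cyclic, and
\[ \dim\Hom_\Lambda(N_1,N_2)=\begin{cases}2&\text{if } z_1+z_2\neq1,\\3&\text{if } z_1+z_2=1.\end{cases} \]
\end{lemma}

\begin{proof}
Put $Y=A'-Z_0=E_1+C+E_2$ and $\Gamma=E_1+E_1'+E_2+E_2'$. The bundle $\OO_Y(-Z_0)$ is trivial. So $H^0(\OO_{A'})$ is spanned by $1$ and a trivialising section $\tau$ of this bundle. By the previous proof, $\tau$ extends to $A$.

Every section of $\LL$ or $\LL'$ vanishes on $\Gamma$, for degree reasons. It thus induces a section of $\LL(-\Gamma)|_Y$ or $\LL'(-\Gamma)|_Y$, and this determines its restrictions to $\xi_1$ and $\xi_2$.

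The bundle $\LL'(-\Gamma)|_Y$ is trivial. The bundle $\LL(-\Gamma)|_Y$ has degree one on $C$ and zero on the $E_i$, and the induced sections vanish at $\infty=C\cap Q$. In each case, the induced sections therefore form a space of dimension at most one. It is non-zero, since the orderings in the previous proof give sections which do not vanish on $C$. Let $\beta$ and $\beta'$ be generators for $\LL$ and $\LL'$, respectively. They have no zeros on $E_1\cup E_2$.

The quotient $j=\beta\beta'/\tau^2$ is a section of
\[ \OO_Y(A'-A-2\Gamma+2Z_0)=\OO_Y(P_1+P_2-Q) \]
which vanishes at $\infty$. As a rational function, $j$ is constant on each $E_i$, and on $C$ it has divisor $2[\infty]-[0]-[1]$. After rescaling $\beta$, its value on $E_i$ is
\[ j_i=\frac1{z_i(z_i-1)} . \]

So $\Lambda$ acts on $N_1\oplus N_2$ through the span of six elements: the two idempotents, $\tau$ on either summand, $\beta$ and $\beta'$. With $\varepsilon=\tau|_{\xi_i}$, we can choose generators $u$ of $\OO_{\xi_i}$ and $u'$ of $\LL|_{\xi_i}$ such that
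\[ \tau u=\varepsilon u,\qquad \tau u'=\varepsilon u',\qquad \beta u=\varepsilon u',\qquad \beta'u'=j_i\,\varepsilon u . \]
Hence $N_i$ is generated by $u+u'$, and $N_i^*$ by $(\varepsilon u)^*+(\varepsilon u')^*$.

A map $N_1\to N_2$ commuting with the idempotents and with $\tau$ has the form $u\mapsto(a+a_1\varepsilon)u$ and $u'\mapsto(a'+a_1'\varepsilon)u'$. It commutes with $\beta$ and $\beta'$ precisely if $a=a'$ and $j_1a=j_2a'$. As $z_1\neq z_2$, we have $j_1=j_2$ if and only if $z_1+z_2=1$.
\end{proof}

\begin{lemma}\label{lem:orbit}
There is a rigid extension $S\hookrightarrow F\twoheadrightarrow T^5$ if and only if $\dim\Hom_\Lambda(N_1,N_2)\leq2$.
\end{lemma}

\begin{proof}
Write $V=N_1$, $W=N_2^*$ and $H=W\otimes_\Lambda V=\Hom_\Lambda(N_1,N_2)^*$. An extension class consists of a linear map $V^5\to\kk^{19}$ and a row $w\in(W^2)^5$.

The condition of Corollary~\ref{cor:extension} is open. So we may assume that the linear map is surjective, with kernel spanned by a column $v\in V^5$. By Lemma~\ref{lem:jump}, we may also assume that the entries of $v$ generate $V$, and that those of $w$ generate $W^2$. After dividing by the image of $\End(\OO_{L_1}^{19})$, the condition becomes surjectivity of
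\[ \Mat_5(\Lambda)\oplus\kk\oplus\Mat_2(\kk)\to V^5\oplus(W^2)^5,\qquad(\theta,c,g)\mapsto(\theta v+cv,\ w\theta+gw). \]

Now $v$ and $w$ define surjections $\Lambda^5\to V$ and $\Lambda^5\to W^2$, and $\Mat_5(\Lambda)=\Lambda^5\otimes_\Lambda\Lambda^5$. By right exactness of the tensor product, the cokernel of $\theta\mapsto(\theta v,w\theta)$ is $W^2\otimes_\Lambda V=H^2$. The quotient map is
\[ (v',w')\mapsto\sum_k(w_k\otimes v'_k-w'_k\otimes v_k). \]
Put $(\mu_1,\mu_2)=\sum_kw_k\otimes v_k$. The image of $\kk\oplus\Mat_2(\kk)$ in $H^2$ is $\langle\mu_1,\mu_2\rangle^{\oplus2}$. Thus the extension is rigid if and only if $\mu_1$ and $\mu_2$ span $H$.

This is impossible for $\dim H>2$. Otherwise, $H$ is spanned by two pure tensors $w_1\otimes v_1$ and $w_2\otimes v_2$. With generators $v_0$ of $V$ and $w_0$ of $W$, we can take
\[ v=(v_0,0,0,v_1,v_2),\qquad w=\bigl(0,(w_0,0),(0,w_0),(w_1,0),(0,w_2)\bigr). \qedhere \]
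\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Let $z_1+z_2\neq1$. By Lemmas~\ref{lem:jump} and~\ref{lem:orbit}, the general extension $F$ is rigid. Away from the $L_i$, its layers are those of $T^5$. The layer along $L_i$ contains the trivial bundle $F[L_i]$, with a colength determined by the elementary divisors. So the type of $F$ is independent of $z_1,z_2$.

Now let $z_1+z_2=1$, and suppose that $F'$ is rigid of this type. Its truncation by $L_1+L_2$ is rigid and has the type of $T^5$. By Lemma~\ref{lem:T} and Proposition~\ref{prop:unique}, this truncation is isomorphic to $T^5$.

The bundles $F'[L_1]$ and $F'[L_2]$ have ranks $19$ and $2$. They have degree zero, by the same count of colengths. By Lemma~\ref{lem:socle} they are rigid on $\IP^1$, hence trivial. So $F'$ is a rigid extension of $T^5$ by $S$. This contradicts Lemmas~\ref{lem:jump} and~\ref{lem:orbit}.
\end{proof}

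\begin{question}
Is the existence of a \emph{simple} rigid sheaf of a given type numerical, for arbitrary multiplicities? By Corollary~\ref{cor:dimensions}, the answer is yes in the situations of Theorem~\ref{thm:invariance}. Does that theorem remain true without the normal crossing hypothesis?
\end{question}

\end{document}
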